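# Navier–Stokes Flows from the Boundary Renormalization Group of NSR Strings

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the standard one-loop boundary β-function of D3-branes in flat space contains the full equations of incompressible hydrodynamics, with the RG scale as time. The non-abelian Navier–Stokes equation and its passive scalar form an exact truncation of the flow with complex couplings. For a fixed finite number of branes, gauge-invariant operators converge to any smooth solution of the ordinary three-dimensional Navier–Stokes and passive scalar equations, pressure included, at any Reynolds and Prandtl numbers. If the number of branes may grow, real couplings reproduce these solutions to any accuracy. We also show that no local dictionary can make the correspondence with the ordinary fluid exact.

## Introduction

A renormalization group flow and a viscous fluid both lose their short-distance structure irreversibly. For a string sigma-model the resemblance is close, since the couplings are space-time fields and their linearized flow is a heat equation. One may therefore ask whether the nonlinear flow contains the equations

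$$
\partial_\tau U+U\cdot\nabla U+\nabla P=\nu\Delta U+f,\qquad \nabla\cdot U=0,\qquad
\partial_\tau\Theta+U\cdot\nabla\Theta=\kappa\Delta\Theta \tag{1}
$$

for an incompressible fluid carrying a passive scalar.

This idea is due to D. Polyakov [1]. He perturbed the NSR string by picture-dependent vertex operators and found RG equations with an operator-valued advection term. When one coupling varies slowly, they take the form of (1) without the pressure, and he suggested an isomorphism between off-shell strings and fluids. A possible origin of the pressure was only sketched. This gap matters, because the divergence of $v\cdot\nabla v$ contains $\partial_iv_j\partial_jv_i$. The pressureless equation therefore does not preserve incompressibility.

The complete equations were later obtained in the fluid/gravity correspondence [2,3]. There the fluid evolves in physical time, and the RG scale is a separate radial coordinate [4]. On the worldsheet side, Bakas and Sourdis [5] studied the boundary flow of a single brane as mean curvature flow and related it to the diffusion of force-free magnetic fields. Cheung and Mangan [6] introduced a non-abelian Navier–Stokes equation and asked for stringy extensions of their results. Chaotic RG flows of finitely many couplings have also been studied [7]. We know of no derivation of (1) from a worldsheet RG flow.

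Here we give one. We replace the picture-dependent vertices of [1] by ordinary Chan–Paton matrices, so the only input from string theory is the known leading-order β-function. The results are:

1. The equation of [6], together with a passive scalar, is an exact truncation of the flow. The velocity is the gauge field of the branes, and incompressibility is preserved (Theorem 1).
2. With $N=1188$ branes and complex couplings, one family of backgrounds, labelled by $\epsilon$, reproduces every smooth solution of (1) with error $O(\epsilon)$. The force may be zero or steady and monochromatic. The initial couplings are affine, pointwise functions of the fluid data (Theorem 2).
3. Real couplings suffice for any prescribed accuracy if more branes are allowed (Theorem 3).
4. An exact local version of Theorem 2 is impossible (Proposition 2).

The first section rewrites the β-function in null variables and finds the exact truncation. The second shows that three stacks of branes can produce any quadratic system of a general type. The third applies this to hydrodynamics, and the fourth passes to real couplings. We close with the limitations of the results.

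## NSR Sigma-Model and β-functions in Null Variables

Take $N$ D3-branes in flat ten-dimensional space, wrapped on a torus $\mathbb T^3$ with coordinates $x^j$. On the disc, the massless NS modes couple through the supersymmetric Wilson loop. They are $N\times N$ matrices $A_\mu(x)$, $\mu=0,\dots,9$, which we take independent of $X^0$. The last six describe the transverse fluctuations of the branes.

Put $D_j=\partial_j+A_j$ for $j=1,2,3$, and $D_\mu=A_\mu$ otherwise. We call the couplings *real* if all $A_\mu$ are anti-Hermitian, and *complex* if they are unrestricted.

To leading order in $\alpha'$ the β-function is the Yang–Mills operator [8,9,10]. The flow towards the infrared is therefore

$$
\partial_\tau A_\mu=[D^\nu,[D_\nu,D_\mu]]+[D_\mu,\chi]. \tag{2}
$$

Here $\tau$ is $\alpha'$ times the logarithm of the worldsheet length scale, up to a positive constant. The matrix $\chi(\tau,x)$ is arbitrary. It is removed by the gauge transformation $D\to hDh^{-1}$ with $\partial_\tau h=h\chi$ and $h(0)=1$.

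On a torus of size $\ell$, with $A\sim\ell^{-1}$ and $\tau\sim\ell^2$, higher-loop terms are suppressed by powers of $\alpha'/\ell^2$. We take the long-wavelength limit $\alpha'/\ell^2\to0$ first and then set $\ell=1$. This rescaling does not change the Reynolds number. The three theorems below are statements about equation (2).

Define $D_{10}=iD_0$ and introduce the null combinations

$$
\mathcal D_I=D_I+iD_{I+5},\qquad \bar{\mathcal D}_I=D_I-iD_{I+5},\qquad I=1,\dots,5 .
$$

For complex couplings these are independent variables. With repeated indices summed,

$$
\operatorname{ad}D^\nu\operatorname{ad}D_\nu
=\operatorname{ad}\mathcal D_I\operatorname{ad}\bar{\mathcal D}_I+\tfrac12\operatorname{ad}[\bar{\mathcal D}_I,\mathcal D_I].
$$

The choice $\chi=\frac12[\bar{\mathcal D}_I,\mathcal D_I]$ cancels the last term, and (2) becomes

$$
\partial_\tau D_\mu=[\mathcal D_I,[\bar{\mathcal D}_I,D_\mu]]. \tag{3}
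$$

Thus a linear combination of the $D_\mu$ that commutes with every $\bar{\mathcal D}_I$ does not run. In particular, mutually commuting $\bar{\mathcal D}_I$ can be held fixed. The same mechanism freezes the holomorphic structure in Donaldson's heat flow [11]. Here, however, the $\mathcal D_I$ need not commute with each other.

The simplest choice is

$$
\bar{\mathcal D}_j=\partial_j,\qquad \mathcal D_j=\partial_j-v_j,\qquad \mathcal D_4=\theta,\qquad
\bar{\mathcal D}_4=\bar{\mathcal D}_5=\mathcal D_5=0, \tag{4}
$$

so that $v_j=-2A_j$. The only nontrivial components of (3) are

$$
\partial_\tau v_i+[v_j,\partial_jv_i]=\Delta v_i,\qquad
\partial_\tau\theta+[v_j,\partial_j\theta]=\Delta\theta . \tag{5}
$$

The first is the non-abelian Navier–Stokes equation of [6]. As observed there, it needs no pressure, because $[\partial_iv_j,\partial_jv_i]=0$ by antisymmetry. Indeed, this identity shows that $\partial_iv_i$ obeys the same linear equation as $\theta$. We have proved:

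**Theorem 1.** *For every $N$, the configuration (4) solves the flow (3) if and only if $(v,\theta)$ solves (5). If $\partial_iv_i=0$ initially, then $\partial_iv_i=0$ and $\chi=0$ along the whole trajectory.*

For example, take $N=2$, $v_j=\operatorname{diag}(U_j,0)$, and let $\theta$ have the single nonzero entry $\theta_{12}=\Theta$. Then $\Theta$ obeys the ordinary passive scalar equation exactly. The self-advection of $U$ vanishes, since it is a commutator. To obtain it we must go beyond the Lie bracket.

## Three Stacks of Branes and Quadratic β-functions

Our aim in this section is to realize an arbitrary system

$$
(\partial_\tau-\Delta)w=B^j\partial_jw+Lw+gQ(w),\qquad
Q(w)=\sum_{r=1}^R\xi_r(w)\,\zeta_r(w)\,q_r . \tag{6}
$$

Here $w(\tau,x)\in\mathbb C^n$, the matrices $B^j$ and $L$ are constant, and $g\ne0$. The $\xi_r,\zeta_r$ are linear forms, and $q_r\in\mathbb C^n$. Adding zero terms if necessary, we assume $R\ge4$.

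We will give the unwanted open string modes large imaginary anomalous dimensions. The double commutator, projected on the remaining modes, will then equal $gQ$.

**The truncation.** Split the Chan–Paton space into three stacks, $H_1\oplus H_2\oplus H_3$. Let $M$ and $M'$ act on $H_a$ as numbers $m_a$ and $m'_a$. Let $C_j,X,Y$ be constant block-diagonal matrices. Set

$$
\bar{\mathcal D}_I=(\partial_j,\ M,\ M'),\qquad
\mathcal D_I=(\partial_j+C_j,\ Z,\ Y),\qquad Z=X+z(\tau,x). \tag{7}
$$

Everything except $Z$ commutes with all the $\bar{\mathcal D}_I$. So (3) reduces exactly to

$$
(\partial_\tau-\Delta)z=[C_j,\partial_jz]+[X,[M,z]]+[Y,[M',z]]+[z,[M,z]]. \tag{8}
$$

In particular, $z=0$ is a fixed point. In terms of the blocks $z_{ab}:H_b\to H_a$,

$$
\begin{aligned}
\big([X,[M,z]]+[Y,[M',z]]\big)_{ab}&=K_{ab}z_{ab}+z_{ab}K_{ba},\\
[z,[M,z]]_{ab}&=\sum_c(2m_c-m_a-m_b)\,z_{ac}z_{cb},
\end{aligned} \tag{9}
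$$

where $K_{ab}=(m_a-m_b)X_a+(m'_a-m'_b)Y_a$ acts on $H_a$. Stack labels are never summed implicitly. If the three points $(m_a,m'_a)$ are not collinear, the six matrices $K_{ab}$ with $a\neq b$ can be prescribed freely by solving for $X_a$ and $Y_a$.

**The Chan–Paton spaces.** Take

$$
H_a=\bigoplus_{b\ne a}\bigoplus_{r=1}^R(\mathbb C^n\oplus\mathbb C),\qquad N=6R(n+1). \tag{10}
$$

Let $E^r_{ab}:\mathbb C^n\to H_a$ and $e^r_{ab}\in H_a$ be the inclusions of the summands. We define row operators $\tilde E^r_{ab}:H_a\to\mathbb C^n$ and $\tilde e^r_{ab}:H_a\to\mathbb C$ by their values on these summands. For equal second labels,

$$
\tilde E^r_{ab}E^t_{ab}=\delta^{rt}1_n,\qquad
\tilde e^r_{ab}e^t_{ab}=\delta^{rt},\qquad
\tilde E^r_{ab}e^t_{ab}=0,\qquad
\tilde e^r_{ab}E^t_{ab}=0 . \tag{11}
$$

For $\{a,b,c\}=\{1,2,3\}$,

$$
\tilde E^r_{ab}E^t_{ac}=\eta\,q_t\xi_t,\qquad
\tilde e^r_{ab}E^t_{ac}=\eta\,\delta^{t,r+1}\zeta_r,\qquad
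\tilde e^r_{ab}e^t_{ac}=\frac{\eta}{\gamma_b},\qquad
\tilde E^r_{ab}e^t_{ac}=0 . \tag{12}
$$

Here $r+1$ is understood modulo $R$, and $(\gamma_1,\gamma_2,\gamma_3)=(-4,-1,5)$. The rows on $H_a$ form a square matrix $G_a=1+O(\eta)$, which is invertible for small $\eta>0$.

Choose $(m_a)=g\eta^{-3}(0,1,3)$ and $(m'_a)=(1,0,0)$. These points are not collinear, and

$$
2m_c-m_a-m_b=g\eta^{-3}\gamma_c\qquad\text{for }\{a,b,c\}=\{1,2,3\}. \tag{13}
$$

The field $w$ is placed in the strings stretched between different stacks:

$$
\iota(w)_{ab}=\sum_rE^r_{ab}\,w\,\tilde e^r_{ba}\quad(a\ne b),\qquad \iota(w)_{aa}=0 . \tag{14}
$$

**The anomalous dimensions.** For fixed $a\ne b$, the operators $E^r_{ab}\tilde E^r_{ab}$ and $e^r_{ab}\tilde e^r_{ab}$ are mutually annihilating projectors, by (11). Let $P^\perp_{ab}$ be one minus their sum. For a large real $\Lambda$, set

$$
\begin{aligned}
K_{ab}&=i\Lambda\,\Omega_{ab}+\sum_rE^r_{ab}L\tilde E^r_{ab},\\
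\Omega_{ab}&=\sum_{r=1}^R2r\,\big(E^r_{ab}\tilde E^r_{ab}-e^r_{ab}\tilde e^r_{ab}\big)+P^\perp_{ab}.
\end{aligned} \tag{15}
$$

Define $(\mathcal Kz)_{ab}=\Omega_{ab}z_{ab}+z_{ab}\Omega_{ba}$ and $(\mathcal Kz)_{aa}=0$. The operator $\mathcal K$ is diagonalizable with integer eigenvalues. On an off-diagonal block they are sums of two numbers from $\{\pm2,\dots,\pm2R,1\}$, and such a sum vanishes only for a pair $2r,-2r$.

The spectral projector $\Pi$ on $\ker\mathcal K$ therefore keeps the diagonal blocks, and

$$
(\Pi z)_{ab}=\sum_rE^r_{ab}\big(\tilde E^r_{ab}z_{ab}e^r_{ba}\big)\tilde e^r_{ba}
+\sum_re^r_{ab}\big(\tilde e^r_{ab}z_{ab}E^r_{ba}\big)\tilde E^r_{ba}. \tag{16}
$$

We call the two brackets the *direct* and *mirror* components of $z$. Note that $\mathcal K\iota(w)=0$. All direct components of $\iota(w)$ equal $w$, and its mirror components vanish.

**The matrices $C_j$.** We require

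$$
\tilde E^r_{ab}C_jE^r_{ab}=B^j,\qquad \tilde e^r_{ab}C_je^r_{ab}=0 . \tag{17}
$$

To build gauge-invariant observables later, we also want $C_1$ and $C_2$ to generate the full matrix algebra on each $H_a$.

Order the basis of $H_a$ by listing the first vectors of all the summands, then the second vectors, and so on. Consecutive vectors then lie in different summands. Let $F_1$ be the shift matrix in this ordering, $F_2=F_1^T$ and $F_3=0$. Let $\hat B^j$ act as $B^j$ on each summand $\mathbb C^n$ and as zero on each summand $\mathbb C$. Then

$$
C_j|_{H_a}=G_a^{-1}(\hat B^j+\sigma F_j)
$$

satisfies (17) for every $\sigma$.

The matrices $F_1,F_2$ generate $\operatorname{End}H_a$. Generation is expressed by the nonvanishing of a determinant built from words in the two matrices. Hence $G_a^{-1}F_1,G_a^{-1}F_2$ also generate it when $\eta$ is small. We fix such an $\eta$, which depends only on $Q$. The corresponding determinant for $C_1,C_2$ is a polynomial in $\sigma$ with nonzero leading coefficient. We choose $\sigma\in(0,1]$ away from its zeros, for all three stacks.

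The projectors on the $H_a$ are polynomials in $M$. It follows that *every block-diagonal matrix is a polynomial in $M,C_1,C_2$.*

**The projected β-function.** Equation (8) now reads

$$
(\partial_\tau-\Delta)z=i\Lambda\mathcal Kz+\mathcal N(z), \tag{18}
$$

where $\mathcal N$ does not depend on $\Lambda$. It consists of the $L$-term from (15), the term $[C_j,\partial_jz]$, and the quadratic term. We evaluate their projections at $z=\iota(w)$.

By (11), the $L$-term equals $\iota(Lw)$.

The term $[C_j,\partial_jz]$ has no diagonal blocks. By (11) and (17), its direct components are $B^j\partial_jw$. Its mirror components vanish, since each contains a factor $\tilde e^t_{ba}E^r_{ba}$ or $\tilde e^r_{ab}E^t_{ab}$.

The diagonal blocks of the quadratic term vanish, because $z_{ac}z_{ca}$ contains $\tilde e^r_{ca}E^t_{ca}=0$. In an off-diagonal block only the third stack contributes, and (12) gives

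$$
z_{ac}z_{cb}=\eta\sum_t\zeta_t(w)\,E^t_{ac}\,w\,\tilde e^{\,t+1}_{bc}.
$$

The direct components of this product are

$$
\eta\sum_t\zeta_t(w)\,\big(\tilde E^r_{ab}E^t_{ac}w\big)\big(\tilde e^{\,t+1}_{bc}e^r_{ba}\big)
=\frac{\eta^3}{\gamma_c}\,Q(w).
$$

Multiplication by the coefficient (13) gives $gQ(w)$. The mirror components are

$$
\eta\sum_t\zeta_t(w)\,\big(\tilde e^r_{ab}E^t_{ac}w\big)\big(\tilde e^{\,t+1}_{bc}E^r_{ba}\big).
$$

The first bracket requires $t\equiv r+1$ and the second requires $r\equiv t+2$ modulo $R$. These are incompatible for $R\ge4$, so the sum vanishes. Altogether,

$$
\Pi\,\mathcal N(\iota(w))=\iota\big(B^j\partial_jw+Lw+gQ(w)\big). \tag{19}
$$

**Decoupling of the fast modes.** We control the remaining modes by the corrector method for fast oscillations [12]. Choose a Hermitian product on matrices in which $\mathcal K$ is self-adjoint. It depends only on $Q$. Let $\|\cdot\|_s$ be the Sobolev norm of $H^s(\mathbb T^3)$ with $s\ge2$, so that $H^s$ is an algebra.

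Suppose that $w$ is a smooth solution of (6) on $[0,T]$ with $\|w\|_{s+2}\le W$. Put $b_0=1+|B|+|L|+|g|$. Below, $c$ denotes constants depending only on $Q,s,T,W$.

The expression $\mathcal H=(1-\Pi)\mathcal N(\iota(w))$ is a sum of terms linear in $w$, linear in $\nabla w$, or quadratic in $w$. Its coefficients are $O(b_0)$. Using (6) and the Leibniz rule, we get

$$
\|\mathcal H\|_{s+1}\le cb_0,\qquad \|(\partial_\tau-\Delta)\mathcal H\|_s\le cb_0^2 .
$$

Define $y=i\Lambda^{-1}\mathcal K^{-1}\mathcal H$, with the inverse taken on the range of $1-\Pi$. Then $i\Lambda\mathcal Ky=-\mathcal H$. Let $z$ solve (18) with $z(0)=\iota(w(0))$, and put $d=z-\iota(w)-y$. By (19),

$$
(\partial_\tau-\Delta)d=i\Lambda\mathcal Kd+\mathcal N(z)-\mathcal N(\iota(w))-(\partial_\tau-\Delta)y .
$$

The large term is skew-adjoint and drops out of the energy balance. For $\Lambda\ge b_0$, and as long as $\|d\|_s\le1$,

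$$
\tfrac12\partial_\tau\|d\|_s^2+\|\nabla d\|_s^2\le cb_0\big(\|\nabla d\|_s+\|d\|_s+b_0/\Lambda\big)\|d\|_s .
$$

Young's inequality gives $\partial_\tau\|d\|_s^2\le cb_0^2(\|d\|_s^2+\Lambda^{-2})$. Also $\|d(0)\|_s\le cb_0/\Lambda$. Gronwall's lemma then yields $\|d\|_s\le e^{cb_0^2}/\Lambda$.

For large $\Lambda$ this is less than one, so the assumption on $d$ persists. The semilinear heat equation (18) can be continued while its $H^s$ norm is bounded. Enlarging $c$, we obtain:

**Proposition 1.** *If $\Lambda\ge e^{cb_0^2}$, the RG trajectory (7) with $z(0)=\iota(w(0))$ exists on $[0,T]$, and*

$$
\sup_{\tau\le T}\|z-\iota(w)\|_s\le e^{cb_0^2}/\Lambda . \tag{20}
$$

*The constant $c$ is uniform in $\sigma\in(0,1]$.*

## RG Flows of D3-branes and the Navier–Stokes Equations

Fix $\nu,\kappa>0$ and a wavenumber $k$. By *data* we mean smooth real fields $(U_0,\Theta_0,f)$ on $\mathbb T^3$ with $\nabla\cdot U_0=0$ and $-\Delta f=k^2f$. This includes $f=0$ and the usual Kolmogorov and ABC forcings.

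Let $\mathcal B$ be a set of data, compact in $C^\infty$, whose solutions of (1) remain smooth on $[0,T]$. No smallness is assumed. By continuous dependence on the data, each derivative of these solutions is uniformly bounded. We normalize $P$ to have zero mean.

Equations (1) are not of the form (6), because the pressure is nonlocal and the nonlinearity contains a derivative. We deal with the first point by artificial compressibility [13] and with the second by relaxation of the fluxes [14]. The two devices were combined for hyperbolic systems in [15]. We need a parabolic version, so we prove its convergence.

Write $\Phi=(U_1,U_2,U_3,\Theta)$ and $(\kappa_l)=(\nu,\nu,\nu,\kappa)$, with $l=1,\dots,4$. Introduce fields $\varphi=(u_1,u_2,u_3,\vartheta)$, four flux vectors $J^l$, two scalars $\pi$ and $w_0$, and the force $f$. Let them obey

$$
\begin{aligned}
(\partial_\tau-\Delta)\varphi^l&=-\nabla\cdot J^l+\{f_l-\epsilon^{-1}\partial_l\pi\},\\
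(\partial_\tau-\Delta)\pi&=-\epsilon^{-1}\nabla\cdot u,\\
(\partial_\tau-\Delta)J^l&=\epsilon^{-1}\big(\varphi^lu+(1-\kappa_l)\nabla\varphi^l-J^l\big),\\
(\partial_\tau-\Delta)f&=k^2f,\qquad\quad (\partial_\tau-\Delta)w_0=0 .
\end{aligned} \tag{21}
$$

Terms in braces are present only for $l\le3$. The initial values are

$$
\varphi=(U_0,\Theta_0),\qquad \pi=0,\qquad J^l=0,\qquad w_0=1, \tag{22}
$$

together with the given $f$. Both $f$ and $w_0$ then stay constant in $\tau$.

This is a system (6) with $n=4+1+12+3+1=21$ and $g=1/\epsilon$. Its quadratic map $Q$ consists of the nine monomials $u_iu_j$ and $\vartheta u_i$, and is independent of $\epsilon,\nu,\kappa,k$. With $R=9$, formula (10) gives $N=1188$.

To compare (21) with (1), put $J_*^l=\Phi^lU+(1-\kappa_l)\nabla\Phi^l$. Then (1) implies

$$
(\partial_\tau-\Delta)\Phi^l=-\nabla\cdot J^l_*+\{f_l-\partial_lP\}.
$$

Define the errors

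$$
\delta\varphi=\varphi-\Phi,\qquad \delta\pi=\pi-\epsilon P,\qquad
\delta J^l=J^l-J^l_*+e^{-\tau/\epsilon}J^l_*(0).
$$

At $\tau=0$ we have $\delta\varphi=\delta J=0$ and $\delta\pi=O(\epsilon)$. Subtraction gives

$$
\begin{aligned}
(\partial_\tau-\Delta)\delta\varphi^l&=-\nabla\cdot\delta J^l-\{\epsilon^{-1}\partial_l\delta\pi\}+O(e^{-\tau/\epsilon}),\\
(\partial_\tau-\Delta)\delta\pi&=-\epsilon^{-1}\nabla\cdot\delta u+O(\epsilon),\\
\epsilon(\partial_\tau-\Delta)\delta J^l&=-\delta J^l+(1-\kappa_l)\nabla\delta\varphi^l+(\varphi^lu-\Phi^lU)+O(\epsilon).
\end{aligned} \tag{23}
$$

The $O$-terms involve only the smooth solution of (1), and their bounds hold in every $H^s$. Consider the energy

$$
\mathcal E=\|\delta\pi\|_s^2+\sum_l\Big(\|\delta\varphi^l\|_s^2+\frac{\epsilon}{1+\kappa_l}\|\delta J^l\|_s^2\Big).
$$

In $\frac12\partial_\tau\mathcal E$ the two terms of order $\epsilon^{-1}$ cancel after integration by parts. The Laplacians of $\delta\pi$ and $\delta J$ give nonpositive terms, which we discard. The Laplacian of $\delta\varphi^l$ and the linear terms involving $\delta J^l$ give

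$$
-\|\nabla\delta\varphi^l\|_s^2+\frac{2\langle\delta J^l,\nabla\delta\varphi^l\rangle_s-\|\delta J^l\|_s^2}{1+\kappa_l}
\le-\frac{\kappa_l}{(1+\kappa_l)^2}\|\delta J^l\|_s^2 ,
$$

by completing the square. While $\mathcal E\le1$, we have $\|\varphi^lu-\Phi^lU\|_s\le c\sqrt{\mathcal E}$, with $c$ independent of $\epsilon$. Therefore

$$
\tfrac12\partial_\tau\mathcal E+\sum_l\frac{\kappa_l\|\delta J^l\|_s^2}{(1+\kappa_l)^2}
\le c(\sqrt{\mathcal E}+\epsilon)\|\delta J\|_s+c(\epsilon+e^{-\tau/\epsilon})\sqrt{\mathcal E}.
$$

We absorb $\|\delta J\|_s$ on the left by Young's inequality. The quantity $\mathcal Y=(\mathcal E+\epsilon^2)^{1/2}$ then satisfies

$$
\partial_\tau\mathcal Y\le c\mathcal Y+ce^{-\tau/\epsilon},\qquad \mathcal Y(0)\le c\epsilon .
$$

So $\mathcal Y\le c\epsilon$. For small $\epsilon$ the condition $\mathcal E\le1$ persists, the solution of (21) exists on $[0,T]$, and

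$$
\|\varphi-\Phi\|_s\le c\epsilon,\qquad \|\delta J\|_s\le c\sqrt\epsilon,\qquad \|w\|_s\le c . \tag{24}
$$

These bounds hold for every $s\ge2$. They are uniform over families of solutions bounded in $C^\infty$, and for $\nu,\kappa$ in compact subsets of $(0,\infty)$. The first equation of (21) now shows that $\epsilon^{-1}\nabla\pi\to\nabla P$ as distributions. Thus the flow generates the nonlocal pressure, although the initial couplings do not contain it.

Apply Proposition 1, using (24) at order $s+2$ to bound $W$. Since $b_0\le c/\epsilon$, the choice $\Lambda=\exp(\epsilon^{-3})$ makes the error (20) less than $\epsilon$ for all small $\epsilon$.

It remains to read off $\varphi$ in a gauge-invariant way. Let $(\tilde E)_l$ and $(\tilde E)_0$ be the rows of $\tilde E$ that correspond to $\varphi^l$ and $w_0$. Define

$$
V_l=e^1_{12}(\tilde E^1_{12})_l\in\operatorname{End}H_1,\qquad
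V_0=e^1_{21}(\tilde E^1_{21})_0\in\operatorname{End}H_2,
$$

extended by zero to the other stacks. Then

$$
O_l=\operatorname{tr}(V_lZV_0Z)
=\big(\tilde E^1_{12}z_{12}e^1_{21}\big)_l\,\big(\tilde E^1_{21}z_{21}e^1_{12}\big)_0 . \tag{25}
$$

At $z=\iota(w)$ this equals $\varphi^lw_0=\varphi^l$.

The matrices $V_l$ and $V_0$ are block-diagonal. We may therefore write them as fixed polynomials in $M=A_4-iA_9$, $C_1=2iA_6$ and $C_2=2iA_7$. Since $Z=A_4+iA_9$, this expresses $O_l$ as the trace of a polynomial in the transverse scalars. In that form it is defined for all couplings and is gauge invariant. Combining (20), (24) and (25), we arrive at the main result.

**Theorem 2.** *Fix $\nu,\kappa>0$ and $k$, and let $N=1188$. For $0<\epsilon<1$ there are affine maps $\mathcal S_\epsilon:\mathbb R^7\to\operatorname{Mat}_N(\mathbb C)^{10}$, given by (7), (14) and (22), and single-trace polynomials $O_1,\dots,O_4$, depending on $\epsilon$, with the following property.*

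*For every $T$, $\mathcal B$ and $s\ge2$ there are $c,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$ and all data in $\mathcal B$, the RG trajectory starting from*

$$
A(0,x)=\mathcal S_\epsilon\big(U_0(x),\Theta_0(x),f(x)\big)
$$

*exists on $[0,T]$ and satisfies*

$$
\sup_{\tau\le T}\big\|(O_1,O_2,O_3,O_4)-(U,\Theta)\big\|_s\le c\,\epsilon . \tag{26}
$$

*Neither $\mathcal S_\epsilon$ nor $O_l$ depends on the data or on $T$.*

Could a better dictionary make the error vanish? Call a dictionary *local* if two conditions hold. First, $A(0,x)$ depends only on finitely many derivatives of $U_0$ at $x$. Second, the velocity at $x$ is a differentiable function of finitely many derivatives of $A$ at $x$.

At any finite order in $\alpha'$ the β-function is local. An exact local dictionary would therefore make $\partial_\tau U(0,x)$ depend only on $U_0$ near $x$. For $f=0$, comparison with $U_0=0$ shows that it would vanish outside the support of $U_0$.

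We test this with a moment identity of the kind found in [16]. Take $U_0=(\partial_2\psi,-\partial_1\psi,0)$, with $\psi\not\equiv0$ smooth and supported in a small ball. Outside the ball, $\partial_\tau U=-\nabla P$ at $\tau=0$, so $P$ would equal a constant $P_\infty$ there. Multiply the equation

$$
-\Delta(P-P_\infty)=\partial_i\partial_j(U_{0i}U_{0j})
$$

by the harmonic polynomial $x_1^2-x_3^2$ and integrate over a slightly larger ball. The left side gives zero. The right side gives $2\int(\partial_2\psi)^2>0$. This contradiction proves:

**Proposition 2.** *For no finite $N$, and at no finite order in $\alpha'$, does a local dictionary reproduce all smooth solutions of (1) exactly, even for short times.*

## Hydrodynamics with Real Couplings

The couplings in Theorem 2 are complex. We now recover the fluid from trajectories with real couplings. The flow depends holomorphically on its initial values, so the main task is to join $\mathcal S_\epsilon$ to the real couplings without meeting a singularity before time $T$.

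Work in the gauge

$$
\chi=\partial_jA_j+\tfrac12[\bar{\mathcal D}_4,\mathcal D_4].
$$

On the configurations (7) it agrees with the gauge used in (3). For general couplings it turns (2) into a semilinear heat equation, whose nonlinearity is polynomial in $A$ and at most linear in $\nabla A$. By Picard iteration, the initial values in $H^2$ for which the solution exists on $[0,T]$ form an open set. On this set the solution depends holomorphically on them.

Let $\mathcal V$ be the finite-dimensional complex space of affine maps $\mathbb R^7\to\operatorname{Mat}_N(\mathbb C)^{10}$. The maps with anti-Hermitian values form a real subspace $\mathcal V_{\mathbb R}$, and $\mathcal V=\mathcal V_{\mathbb R}\oplus i\mathcal V_{\mathbb R}$. Let $\mathcal O\subset\mathcal V$ consist of the maps whose trajectories exist on $[0,T]$ for all data in $\mathcal B$. It is open, since $\mathcal B$ is compact.

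For small $\epsilon$, we join $\mathcal S_\epsilon$ to $0$ inside $\mathcal O$ in three steps. In the first two, $\epsilon$ and $\sigma$ are held fixed.

1. Replace $(\nu,\kappa)$ in the background by $(\lambda\nu,\lambda\kappa)$, and the data by $(\lambda U_0,\lambda\Theta_0,\lambda^2f)$. Lower $\lambda$ from $1$ to a small $\lambda_0>0$. The fluid solution is $\lambda\Phi(\lambda\tau,x)$, which is smooth on $[0,T]$.
2. Multiply $z(0)$ by $\rho$, and lower $\rho$ from $1$ to $0$. The fluid solution is $\lambda_0\Phi_\rho(\lambda_0\tau,x)$, where $\Phi_\rho$ solves (1) with data $\rho(U_0,\Theta_0,f)$. By local existence for (1), it is smooth on $[0,T]$, uniformly in $\rho$ and the data, once $\lambda_0$ is small. The spectator $w_0$ is simply equal to $\rho$.
3. Now $z=0$. Scale the constant matrices $M,M',C_j,X,Y$ to zero. Every configuration on this segment is a fixed point of (8).

The bounds (20) and (24) are uniform along the first two segments. So the whole path lies in $\mathcal O$ when $\epsilon$ is small.

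Given $\delta>0$, fix such an $\epsilon$ for which the error (26) is also less than $\delta/2$ in the supremum norm. This fixes the polynomials $O_l$. Let $\mathcal U$ be a bounded connected open neighbourhood of the path, with closure in $\mathcal O$. The functions $\mathcal S\mapsto O_l(\tau,x)$ are holomorphic on $\mathcal U$. By compactness they are bounded uniformly in $\tau$, $x$ and the data.

Consider the Hilbert space of square-integrable holomorphic functions on $\mathcal U$. Evaluation at a point is a continuous functional on it. A function that vanishes on $\mathcal U\cap\mathcal V_{\mathbb R}$ has zero Taylor series at $0$, and hence vanishes on $\mathcal U$. The evaluations at real points therefore span a dense subspace of the dual.

Consequently, for any $\delta'>0$ there are finitely many $\mathcal S^{(p)}\in\mathcal U\cap\mathcal V_{\mathbb R}$ and numbers $c_p$ such that

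$$
\Big|F(\mathcal S_\epsilon)-\sum_pc_pF(\mathcal S^{(p)})\Big|\le\delta'\,\|F\|_{L^2(\mathcal U)}
$$

for every $F$ in this space. Taking $F=O_l(\tau,x)$ and $\delta'$ small gives our last result.

**Theorem 3.** *For every $T$, $\mathcal B$ and $\delta>0$ there are finitely many affine maps $\mathcal S^{(p)}$ with anti-Hermitian values, constants $c_p$, and single-trace polynomials $O_l$ with the following property. For all data in $\mathcal B$, the trajectories $A^{(p)}$ starting from $\mathcal S^{(p)}(U_0(x),\Theta_0(x),f(x))$ exist on $[0,T]$, and*

$$
\sup_{\tau\le T,\;x\in\mathbb T^3}\Big|\sum_pc_p\,O_l\big(A^{(p)}(\tau,x)\big)-\Phi^l(\tau,x)\Big|<\delta,\qquad l=1,\dots,4 . \tag{27}
$$

In the gauge $\chi=0$ these trajectories stay real. Indeed, $A$ and $-A^\dagger$ solve the same initial value problem. Smooth solutions are unique by DeTurck's argument [11,17], which does not use compactness of the gauge group.

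The direct sum of the $A^{(p)}$ is a single real RG trajectory of a larger system of branes. Its stacks can be moved far apart by adding multiples of the identity to $A_5$, which changes neither the flow nor $O_l$. The sum in (27) is then a local observable, invariant under the gauge group of the separated stacks.

## Discussion

The hydrodynamic behaviour proposed in [1] is present in the conventional open superstring β-function. It needs no picture-dependent operators and no operator-valued coefficients. It comes with the pressure, with incompressibility, and with an error bound valid on any time interval on which the fluid is smooth. For local dictionaries, the question of an isomorphism has a definite answer. The non-abelian fluid embeds exactly, while the ordinary fluid is a limit at fixed $N$ and cannot be embedded exactly.

Our dictionary differs from that of [1], and we have neither used nor tested the ghost-matter mixing calculation given there. The passive scalar is an open string mode instead of the dilaton. In Theorem 2 the velocity is carried by the transverse fluctuations of the branes, which are T-dual to gauge field components. The backgrounds are specially designed, and we do not claim that generic RG trajectories are hydrodynamic. The number $1188$ has not been optimized.

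Complex couplings enter for a reason. Unitary boundary flows are gradient flows [18], and anomalous dimensions at their fixed points are real. By contrast, linearizing (1) about a uniform stream $U$ gives the complex rates $-\nu|p|^2-iU\cdot p$. Theorem 3 avoids this obstruction by combining many trajectories over a finite interval. Its proof gives no bound on their number or on the coefficients $c_p$. We do not know whether a fixed number of branes with real couplings can suffice.

Finally, we have taken $\alpha'/\ell^2\to0$ before $\epsilon\to0$, and our constants depend on the fluid solution and on $T$. An application to stationary turbulence would require control that is uniform in time. This remains open.
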